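# Complete Resummation and Factorization without Endpoint Subtractions in $h\to\gamma\gamma$ Decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $b$-quark induced $h\to\gamma\gamma$ amplitude obeys a subleading-power factorization theorem with a hard, a collinear and a soft term, whose endpoint divergences are removed by subtractions and cutoffs. So far only the soft term has been resummed. Here we resum the whole amplitude. We show that its derivative with respect to the quark mass is free of mixing with the hard operator and can be written as a convergent sum over conformal spins. To all orders of renormalization-group improved perturbation theory, the soft term then cancels against the endpoint subtractions. The resulting factorization formula has no soft function and no cutoff, and its hard coefficient is non-analytic, of order $\alpha_s^{-1}\ln\alpha_s$. We compute this coefficient at next-to-leading order and give the complete leading-order amplitude in closed form. We also sum the third and fourth towers of logarithms, $\alpha_s^nL^{2n}$ and $\alpha_s^nL^{2n-1}$, and predict the four leading logarithms of the four-loop amplitude.

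## 1 Introduction

Beyond leading power, the factorization theorems of soft-collinear effective theory (SCET) contain convolution integrals that diverge at their endpoints. The divergences cancel between different terms, and this obstructs the usual route from scale separation to resummation.

The standard test case is the decay $h\to\gamma\gamma$ through a $b$-quark loop. Its amplitude contains terms $\alpha_s^nL^k$ with $k\le 2n+2$, where $L=\ln(-M_h^2/m_b^2-i0)$. Liu and Neubert [1] derived a bare factorization theorem for it and removed the endpoint divergences by means of two refactorization conditions. They recovered the leading double logarithms known from [2]. They also asked whether resummation might make the unsubtracted convolutions converge, so that subtractions and cutoffs would not be needed.

The theorem was renormalized in [3], which also predicted the four leading three-loop logarithms, in agreement with the numerical calculation [4]. The evolution kernels of the jet and soft functions were obtained in [5–7] and have recently been extended to three loops [8]. The soft term was resummed at leading order (LO) in renormalization-group (RG) improved perturbation theory in [9], which gave the towers $k=2n+2$ and $k=2n+1$. For $gg\to h$, three towers are known [10]. The complete resummation was left open in [3], as was the existence of a formulation without hard cutoffs. The missing collinear term is of order $\alpha_s^nL^{n+1}$. For $\alpha_sL\sim1$ it has the same power of $\alpha_s$ as the resummed soft term, so it is needed already at LO.

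In this work we resum all three terms, using two tools. The first is a derivative with respect to the quark mass, in the spirit of infrared evolution equations [11]. The second is the Gegenbauer expansion [12], whose large-spin limit is the "dual space" of [13]. The soft term alone was formulated in that space in [6]. We show that the collinear term fits onto it exactly. In related work, Ref. [14] obtains the leading double logarithms from the collinear operator with a physical cutoff, and Ref. [15] treats endpoint divergences of energy correlators in conformal spin.

In Section 2 we state our input and factorize the mass derivative. In Section 3 we pass to conformal spin, and in Section 4 we solve the evolution equations. The four leading towers are summed in Section 5. Our main results, the subtraction-free formulae (26) and (27) and the complete LO amplitude (29), are derived in Section 6. Matching conditions and integrals are collected in two appendices.

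## 2 Factorization of the mass derivative

We treat $Q^2=-M_h^2-i0$ as positive and continue analytically at the end. We define $L=\ln(Q^2/m_b^2)$ with the pole mass $m_b$, and write

$$
\mathcal M_b=\frac{N_c\alpha_b}{\pi}\,\frac{y_b(\mu)}{\sqrt2}\,m_b(\mu)\;\varepsilon_\perp^*(k_1)\cdot\varepsilon_\perp^*(k_2)\,F .
$$

The same prefactors are removed from the component functions of [1,3]. With $\bar z=1-z$,

$$
z\bar zH_2=\frac{y_b}{\sqrt2}\,h,\qquad H_3=-\frac{y_b}{\sqrt2}\,C,\qquad \langle O_2\rangle=\frac{N_c\alpha_b}{2\pi}\,m_b(\mu)\,o,\qquad S=-\frac{N_c\alpha_b}{\pi}\,m_b(\mu)\,s .
$$

We write $J(t)$ for the jet function at $-p^2=Q^2e^{-t}$, and $(J*J)(\Lambda)=\int_0^\Lambda dt\,J(t)J(\Lambda-t)$. The symbol $[\![f]\!]$ denotes the leading power of $f(z)$ for $z\to0$.

### 2.1 The renormalized factorization theorem

We take the following results from the literature. All of our all-order statements rest on them.

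**(i) Factorization** [1,3]. In terms of renormalized functions,

$$
F=h_1+\langle h,o\rangle+C\int_0^{Q^2}\frac{dw}{w}\,s(w)\,(J*J)\Big(\ln\frac{Q^2}{w}\Big)\bigg|_{\text{leading power}}, \tag{1}
$$

$$
\langle f,g\rangle\equiv\int_0^1dz\left[\frac{f(z)g(z)}{z\bar z}-\frac{[\![fg]\!](z)}{z}-\frac{[\![fg]\!](\bar z)}{\bar z}\right]. \tag{2}
$$

The functions $h_1$, $h$, $C$ and $J$ are independent of $m_b$. The functions $h$ and $o$ are symmetric under $z\leftrightarrow\bar z$, and at each order they have expansions in integer powers of $z$ and $\ln z$. Up to logarithms, $s(w)$ vanishes linearly for $w\to0$. For $w\to\infty$ it tends to a mass-independent function, with corrections of order $m_b^2/w$ [6,9].

**(ii) Refactorization** [1,3]. With $z=e^{-t}$, the bare functions obey

$$
[\![h]\!]=C\,J(t),\qquad [\![o]\!]=\int_0^\infty\frac{dw}{w}\,s(w)\,J\Big(\ln\frac{Q^2}{w}-t\Big). \tag{3}
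$$

The first relation also holds after renormalization.

**(iii) Renormalization** [3,5–7]. The operator $O_2$ evolves with the Brodsky–Lepage kernel for transverse polarization. It also mixes with the hard operator $O_1$, which adds a mass-independent counterterm to $o$. The renormalization factor of the soft function is the product of the inverse factors of $H_3$ and of the two jet functions. With $a=\alpha_s/4\pi$, $\Gamma=\Gamma_{\rm cusp}$ and $\partial_w\equiv\partial/\partial\ln w$, the evolution equations read

$$
\begin{aligned}
\frac{dJ}{d\ln\mu}&=\Big[-\Gamma\ln\frac{-p^2}{\mu^2}+\Gamma\,\frac{R'}{R}(\partial_t)+\gamma_J(a,-\partial_t)\Big]J,\\
\frac{ds}{d\ln\mu}&=\Big[\Gamma\ln\frac{w}{\mu^2}-2\Gamma\,\frac{R'}{R}(\partial_w)-2\gamma_J(a,-\partial_w)-2\gamma_q-\gamma_m\Big]s .
\end{aligned}\tag{4}
$$

We have written the non-local kernels through their eigenvalues on pure powers, using

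$$
R(\alpha)=e^{2\gamma_E\alpha}\,\frac{\Gamma(1+\alpha)}{\Gamma(1-\alpha)}=\frac1{R(-\alpha)}=1-\frac23\,\zeta_3\,\alpha^3+\dots \tag{5}
$$

The function $\gamma_J(a,\alpha)$ starts at two loops and is analytic for $|{\rm Re}\,\alpha|<1$. It is given in Appendix A.

### 2.2 Removing the operator mixing

We apply $\partial/\partial L=-\partial/\partial\ln m_b^2$ at fixed $Q$, $\mu$, $\alpha_s(\mu)$, $z$ and $w$, and define

$$
\phi(z)=\frac{\partial o(z)}{\partial L},\qquad \sigma(w)=\frac{\partial s(w)}{\partial L},\qquad \hat\sigma(\beta)=\int_0^\infty\frac{dw}{w}\Big(\frac{w}{m_b^2}\Big)^{\beta}\sigma(w).
$$

This derivative commutes with the $\overline{\rm MS}$ renormalization factors. It annihilates $h_1$ and the mixing counterterm, so $\phi$ obeys a homogeneous evolution equation. By (i), $\sigma(w)$ falls off like a power at both ends, and $\hat\sigma(\beta)$ is analytic for $|{\rm Re}\,\beta|<1$.

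The upper limit of the $w$ integral in (1) can therefore be sent to infinity at the cost of a power correction. What remains is a polynomial in $L$ at each order, so no further projection is needed. We obtain

$$
\frac{\partial F}{\partial L}=\langle h,\phi\rangle+C\,\hat\sigma(-\partial_\Lambda)\,(J*J)(\Lambda)\Big|_{\Lambda=L}. \tag{6}
$$

The derivative of the second relation in (3) is

$$
[\![\phi]\!]=\hat\sigma(-\partial_\Lambda)\,J(\Lambda-t)\Big|_{\Lambda=L}. \tag{7}
$$

This relation survives renormalization. Since the $w$ integral now converges, the renormalization factor of $J$ cancels one of the two inverse jet factors that renormalize $\sigma$. The remaining factor is the inverse of the one for $CJ=[\![h]\!]$, and this is the factor that renormalizes $[\![\phi]\!]$.

At $\mu=Q$, the amplitude is recovered by integrating (6) from $L=0$. The integration constant $-2+\mathcal O(\alpha_s)$ is the non-logarithmic term of the fixed-order result. Hence (6) generates every large logarithm in the amplitude.

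## 3 Factorization in conformal-spin space

Throughout, spin sums run over even $n\ge0$. We define

$$
f_n=\int_0^1dz\,f(z)\,C_n^{3/2}(2z-1),\qquad t_n=2\sum_{k=1}^n\frac1k,\qquad c_n=\frac{4(2n+3)}{(n+1)(n+2)}=2\,(t_{n+2}-t_n).
$$

If $f^2/z\bar z$ and $g^2/z\bar z$ are integrable, Parseval's identity gives $\int_0^1dz\,fg/z\bar z=\sum_nc_nf_ng_n$. For our functions both sides diverge. We therefore introduce a subtracted sum,

$$
\{f,g\}=\sum_n\Big[c_nf_ng_n-2\int_{t_n}^{t_{n+2}}dt\,\tilde f(t)\,\tilde g(t)\Big],\qquad \tilde f=R(-\partial_t)\,[\![f]\!], \tag{8}
$$

and compare it with the subtracted integral (2).

Consider first $e_\alpha(z)=z^\alpha+\bar z^\alpha-1$, for which $[\![e_\alpha]\!]=z^\alpha$. We use $C_n^{3/2}=P_{n+1}'$, integrate by parts, and apply $\int_0^1dz\,z^{\alpha-1}P_N(1-2z)=(1-\alpha)_N/(\alpha)_{N+1}$. This gives

$$
(e_\alpha)_n=\prod_{k=1}^{n+1}\frac{k-\alpha}{k+\alpha}=R(\alpha)\,e^{-\alpha t_{n+1}}\big[1+\mathcal O(n^{-2})\big]. \tag{9}
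$$

The point $t_{n+1}$ is the midpoint of $[t_n,t_{n+2}]$ up to $\mathcal O(n^{-2})$. The summand of $\{e_\alpha,e_\beta\}$ is thus $\mathcal O(n^{-3+2|\alpha+\beta|})$, and both pairings are analytic for $|\alpha|,|\beta|<\frac14$.

When $\alpha$ and $\beta$ have positive real parts, Parseval's identity applies and the two pairings differ only by their subtraction terms. By analytic continuation,

$$
\langle e_\alpha,e_\beta\rangle-\{e_\alpha,e_\beta\}=2\,\frac{R(\alpha)R(\beta)-1}{\alpha+\beta} \tag{10}
$$

also holds near $\alpha=\beta=0$.

At each order, $h$ and $\phi$ are linear combinations of $\alpha$-derivatives of $e_\alpha$ at $\alpha=0$, plus a remainder $f$ that vanishes at the endpoints and has a square-integrable derivative. For such a remainder $f_n=-\frac12\int_0^1dz\,f'P_{n+1}(2z-1)$, so $\sum_n n|f_n|^2<\infty$. By the Cauchy–Schwarz inequality, $\{f,e_\alpha\}$ is then analytic for $|\alpha|<\frac14$. It equals $\langle f,e_\alpha\rangle$ for ${\rm Re}\,\alpha>0$, and hence throughout this disk. For two remainders Parseval's identity applies directly. Thus (10) accounts for the entire difference between the two pairings.

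This difference can be absorbed into the soft term. At each order $J$ is a polynomial in $t$, so it suffices to replace the two jet functions by $e^{-\alpha t}$ and $e^{-\beta t}$ and to symmetrize in $\alpha$ and $\beta$. Relations (3) and (7) become $[\![h]\!]=Cz^\alpha$ and $[\![\phi]\!]=\hat\sigma(\beta)e^{-\beta L}z^{-\beta}$. Define

$$
X(\alpha,\beta)=\frac{C\,\hat\sigma(\beta)\,e^{-\beta L}}{\alpha-\beta}.
$$

The soft term in (6) equals $X(\alpha,\beta)+X(\beta,\alpha)$. From (10),

$$
\langle h,\phi\rangle-\{h,\phi\}=2X(\alpha,\beta)\Big[\frac{R(\alpha)}{R(\beta)}-1\Big].
$$

After symmetrization, the sum of the two is $X(\alpha,\beta)R(\alpha)/R(\beta)+(\alpha\leftrightarrow\beta)$. This is the soft term evaluated with

$$
\tilde J=R(-\partial_t)J,\qquad \tilde\sigma(\beta)=\hat\sigma(\beta)/R^2(\beta).
$$

We have shown that, to all orders in $\alpha_s$,

$$
\frac{\partial F}{\partial L}=\sum_n\Big[c_nh_n\phi_n-2\int_{t_n}^{t_{n+2}}dt\,\tilde h(t)\,\tilde\phi(t)\Big]+C\,\tilde\sigma(-\partial_\Lambda)\,(\tilde J*\tilde J)(\Lambda)\Big|_{\Lambda=L}, \tag{11}
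$$

where $\tilde h=C\tilde J(t)$ and $\tilde\phi=\tilde\sigma(-\partial_\Lambda)\tilde J(\Lambda-t)|_{\Lambda=L}$.

## 4 Solution of the evolution equations

We evaluate (11) at $\mu=Q$, where $h_n$ and $C$ contain no large logarithms. Let $a(\tau)$ be the coupling at $\mu^2=Q^2e^{-\tau}$, and define

$$
\Sigma(t)=\frac12\int_0^td\tau\,(t-\tau)\,\Gamma\big(a(\tau)\big),\qquad \eta=\Sigma'(L)=\frac{2C_F}{\beta_0}\ln\frac{\alpha_s(m_b)}{\alpha_s(Q)}+\mathcal O(\alpha_s).
$$

The factors of $R$ remove the terms $R'/R$ from (4), as in the dual space [6,13]. The equations become

$$
\begin{aligned}
\partial_\tau\tilde J&=\tfrac12\big[(\tau-t)\,\Gamma-\gamma_J(a,-\partial_t)\big]\tilde J,\\
\partial_\tau\tilde\sigma&=\big[\tfrac12\Gamma\,(L-\tau-\partial_\beta)+\gamma_q+\tfrac12\gamma_m+\gamma_J(a,\beta)\big]\tilde\sigma .
\end{aligned}
$$

The first is solved by exponentials $e^{-\alpha(\tau)t+\chi(\tau)}$ with $\alpha'=\Gamma/2$. The second is solved along the characteristics $\beta'=\Gamma/2$. At $\tau=0$ we find

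$$
\begin{aligned}
\tilde J(t)&=e^{\Sigma(t)}\,j\big(\partial_\alpha,a(t)\big)\exp\Big[\frac12\int_0^td\tau\,\gamma_J\big(a(\tau),\alpha+\Sigma'(\tau)-\Sigma'(t)\big)\Big]_{\alpha=0},\\
\tilde\sigma(\beta)&=e^{-\Sigma(L)}\,\tilde\sigma_m(\beta+\eta)\exp\Big[-\int_0^Ld\tau\Big(\gamma_q+\frac{\gamma_m}2+\gamma_J\big(a(\tau),\beta+\Sigma'(\tau)\big)\Big)\Big].
\end{aligned}\tag{12}
$$

Here $j(\ln(-p^2/\mu^2),a)$ is the fixed-order form of $\tilde J$, and $\tilde\sigma_m$ is $\tilde\sigma$ at $\mu=m_b$. These solutions are the counterparts of those in [5,6].

The moments $\phi_n$ derive from local operators, which mix only with operators of lower spin [16]. Therefore

$$
\phi_n=\sum_{k\le n}U_{nk}(Q,m_b)\,\phi_k(m_b), \tag{13}
$$

where $U$ is the standard evolution matrix of the transverse light-cone operators, multiplied by $m_b(m_b)/m_b(Q)$. For each $n$ it solves a finite triangular system, whose two-loop kernel is known [17]. At one loop $d\phi_n/d\ln\mu=-4C_Fa\,(t_{n+1}-3)\,\phi_n$, and hence

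$$
\phi_n^{\rm LO}=e^{-\eta\,(t_{n+1}-3)},\qquad \{h,\phi\}_{\rm LO}=e^{3\eta}\Big[\sum_nc_n\,e^{-\eta\,t_{n+1}}-\frac2\eta\Big]. \tag{14}
$$

By the estimate below (9), the bracket is analytic for $|\eta|<1$. Equations (11)–(13) resum all large logarithms in the amplitude, because every matching condition is evaluated at its own scale.

## 5 Resummation of the four leading towers

We use the variables

$$
x=\frac{C_F\alpha_s(Q)}{2\pi},\qquad \xi=xL,\qquad \rho=xL^2=4r,
$$

and the constants

$$
b=\frac{\beta_0}{2C_F},\qquad b_1=\frac{\beta_1}{4C_F^2},\qquad \kappa=\frac{K}{2C_F},\qquad K=\Big(\frac{67}9-\frac{\pi^2}3\Big)C_A-\frac{20}9T_Fn_f .
$$

Let $F_k$ be the sum of all terms $\alpha_s^nL^{2n+2-k}$. At fixed $\rho$ it is suppressed by $\xi^k$ relative to $F_0$. In this counting $x\sim\xi^2$ and $\eta\sim\partial_\Lambda\sim\xi$. Two-loop matching constants, three-loop anomalous dimensions and the $\alpha$ dependence of $\gamma_J$ enter at relative order $\xi^4$ or beyond, so we can drop them.

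With $v=x\tau$ we have

$$
\tfrac12\Gamma\big(a(\tau)\big)=x\big[1+bv+b^2v^2+b^3v^3+\kappa x+(b_1+2b\kappa)xv+\dots\big].
$$

The matching constants and non-cusp anomalous dimensions of Appendix A combine into the factor $\exp[3\xi+\frac32b\xi^2+b^2\xi^3+k_1x+k_2x\xi]$, where

$$
k_1=4-\frac{\pi^2}3,\qquad k_2=\frac{3-\pi^2}4+5\zeta_3+(2-3\zeta_3)\frac{C_A}{C_F}+\Big(7-\frac{\pi^2}6\Big)b . \tag{15}
$$

We set $t=yL$ and $q=\rho\,y(1-y)$, and define

$$
d(r)=\int_0^1dy\,e^{-q}={}_1F_1\big(1;\tfrac32;-r\big),\qquad D(L)=L\,d .
$$

The soft term in (11) then becomes

$$
L\int_0^1dy\,e^{-q+\xi E_1+\xi^2E_2+\xi^3E_3}+x\Big(4\zeta_3+\frac{\pi^2}3\Big)D'-\frac43\zeta_3D''', \tag{16}
$$

with

$$
\begin{aligned}
E_1&=3-\frac b2q,\qquad E_2=\frac{3b}2-\frac{b^2}3q+\frac1\rho\Big[k_1-\kappa q+\frac{b^2}6q^2\Big],\\
E_3&=b^2-\frac{b^3}4q+\frac1\rho\Big[k_2-\Big(\frac{b_1}2+b\kappa\Big)q+\frac{b^3}4q^2\Big].
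\end{aligned}
$$

The last two terms in (16) come from the $\beta$ dependence of $\tilde\sigma_m$ in (A.2). To this accuracy, $\tilde\sigma_m(-\partial_\Lambda)$ acts on $e^{x(\Lambda-L)^2/2}D(\Lambda)$. This amounts to the replacements $\beta\to-D'$ and $\beta^3\to-D'''-3xD'$.

The spin sum follows from (14) and the sums evaluated in Appendix A:

$$
\{h,\phi\}=-\frac{\pi^2}3\xi+\Big(\frac{10}3\zeta_3-\pi^2-\frac{\pi^2}6b\Big)\xi^2+\frac83\zeta_3\,x+\mathcal O(\xi^3). \tag{17}
$$

We expand the sum of (16) and (17) in $\xi$ and integrate over $L$ with the recursions of Appendix B. In terms of $\Phi=2r\,{}_2F_2(1,1;\frac32,2;-r)$, the first two towers are

$$
F_0=\frac\Phi x,\qquad F_1=L\Big[\Big(6-\frac{3b}2\Big)(1-d)+b\,r\,d\Big]. \tag{18}
$$

After multiplication by $m_b(Q)/m_b=1-\frac32\xi+\dots$, they reproduce Eq. (9) of [9] term by term. The third tower is

$$
\begin{aligned}
F_2={}&-2+P\,\Phi+\Big(18-\frac{2\pi^2}3-6b+\frac{b^2}2\Big)r+\frac{b^2}2r^2\\
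&-r\,d\,\Big[36-2\kappa-12b\,(1+r)+b^2\Big(\frac32+\frac76r+r^2\Big)\Big],
\end{aligned}\tag{19}
$$

where $P=13-\frac{\pi^2}3-\kappa-3b+\frac{b^2}2$. The fourth tower is

$$
\begin{aligned}
\frac{F_3}{\xi}={}&8\zeta_3+\frac{\pi^2}3+N(1-d)+\Big(\frac{3b^2}2+\frac{b^3}{12}\Big)r^2-\frac{b^3}{12}r^3\\
&+r\Big[12-\frac{4\pi^2}3+\frac{40}9\zeta_3-\Big(3+\frac{2\pi^2}9-\frac\kappa2\Big)b+\frac{b^2}4-\frac{19b^3}{144}\Big]\\
&+r\,d\,\Big[2V-36-\frac43\zeta_3+(9-3\kappa)b-\frac{9b^2}4+\frac{13b^3}{48}\\
&\qquad\quad+\Big((18-\kappa)b+b^2+\frac{b^3}{24}\Big)r-\Big(3b^2+\frac{b^3}4\Big)r^2+\frac{b^3}6r^3\Big],
\end{aligned}\tag{20}
$$

where

$$
\begin{aligned}
V&=\tfrac12b_1+(b+3)\kappa+\tfrac12bk_1,\\
N&=2k_2+60-\tfrac{7}3\pi^2-\tfrac{14}3\zeta_3-3V+\big(\tfrac{15}4\kappa-9\big)b+3b^2-\tfrac5{24}b^3 .
\end{aligned}
$$

To compare with fixed-order results we write $F=\frac12L^2-2+C_F\sum_{n\ge1}a^nf^{(n)}$, with $a=\alpha_s(Q)/4\pi$. We find

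$$
f^{(1)}=-\frac{L^4}{12}+2L^3+\Big(4-\frac{2\pi^2}3\Big)L^2+\Big(\frac{2\pi^2}3+16\zeta_3\Big)L+\dots, \tag{21}
$$

$$
\begin{aligned}
f^{(2)}={}&\frac{C_F}{90}L^6-\Big(\frac{2C_F}5+\frac{\beta_0}{30}\Big)L^5+\Big[\Big(\frac{23}6+\frac{\pi^2}{18}\Big)C_F+\frac{3\beta_0}4-\frac K{12}\Big]L^4\\
&+\Big[\Big(17-\frac{29\pi^2}9+\frac{20}3\zeta_3\Big)C_F+\Big(\frac83-4\zeta_3\Big)C_A+\Big(\frac{14}3-\frac{2\pi^2}9\Big)\beta_0\Big]L^3+\dots
\end{aligned}\tag{22}
$$

Equation (21) agrees with the two-loop amplitude [18] in our scheme. For the three-loop comparison we convert to the on-shell scheme by multiplying $F$ by $[m_b(Q)/m_b]^2$, using Eq. (4.4) of [3]. The $L^5$ coefficient becomes $C_F/10-\beta_0/30$, and those of $L^4$ and $L^3$ become

$$
\begin{aligned}
&\Big(\frac32+\frac{\pi^2}{18}\Big)C_F-\Big(\frac{91}{27}-\frac{\pi^2}{36}\Big)C_A+\frac{32}{27}T_Fn_f,\\
&\Big(-\frac12+\frac{7\pi^2}9+\frac{20}3\zeta_3\Big)C_F-\Big(\frac{199}{18}+\frac{22\pi^2}{27}+4\zeta_3\Big)C_A+\Big(\frac{22}9+\frac{8\pi^2}{27}\Big)T_Fn_f .
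\end{aligned}
$$

These are the coefficients of [3,19], which agree with the numerical results of [4]. At four loops we predict

$$
\begin{aligned}
f^{(3)}={}&-\frac{C_F^2}{840}L^8+\Big(\frac{2C_F^2}{35}+\frac{C_F\beta_0}{105}\Big)L^7\\
&-\Big[\Big(\frac{41}{45}+\frac{\pi^2}{135}\Big)C_F^2+\frac{C_F\beta_0}3-\frac{C_FK}{45}+\frac{\beta_0^2}{60}\Big]L^6\\
&+\Big[\Big(19+\frac{17\pi^2}9-\frac43\zeta_3\Big)C_F^2+\Big(4\zeta_3-\frac83\Big)C_FC_A+\Big(12+\frac{2\pi^2}9\Big)C_F\beta_0\\
&\qquad-2C_FK+2\beta_0^2-\frac{\beta_0K}3-\frac{\beta_1}6\Big]\frac{L^5}5+\dots
\end{aligned}\tag{23}
$$

## 6 Factorization without endpoint subtractions

No finite number of towers suffices when $\alpha_sL\sim1$. We therefore turn to RG-improved perturbation theory. As usual, this means that the solutions of the evolution equations are inserted in the convergent formula (11), and the result is expanded in $x$ at fixed $\xi$. We assume $0<\eta<1$, the range in which the solution of [6] also holds.

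### 6.1 Cancellation of the soft term

According to (12), $\tilde J(t)$ is $e^{\Sigma(t)}$ times a power series in $x$ whose coefficients are smooth functions of $xt$. On such a function, $\tilde\sigma(-\partial_\Lambda)$ acts as $\tilde\sigma(-\Sigma')$, with corrections in powers of $x$ because $\Sigma''=\mathcal O(x)$. All arguments of $\tilde\sigma_m$ and $\gamma_J$ then lie in $[-\eta,\eta]$, where these functions are analytic. For $0\le t\le L/2$ it follows that

$$
\tilde h(t)\,\tilde\phi(t)=e^{W(t)}\sum_{k\ge0}x^kA_k(xt,\xi) \tag{24}
$$

with smooth functions $A_k$. The exponent is

$$
W(t)=\Sigma(t)+\Sigma(L-t)-\Sigma(L)=-\frac12\int_0^td\tau_1\int_0^{L-t}d\tau_2\,\Gamma\big(a(\tau_1+\tau_2)\big).
$$

Since the coupling grows with $\tau$, we have $W(t)\le-xt(L-t)\le-\xi t/2$, up to a factor $1+\mathcal O(x)$.

The convolution $\tilde J*\tilde J$ is symmetric about its midpoint. The soft term in (11) is therefore exactly

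$$
2\int_0^{L/2}dt\,\tilde h(t)\,\tilde\phi(t)+2C\,\tilde\sigma(-\partial_\Lambda)\int_{L/2}^{\Lambda/2}dt\,\tilde J(t)\,\tilde J(\Lambda-t)\Big|_{\Lambda=L}. \tag{25}
$$

The second term involves only $\tilde J$ and its derivatives at $L/2$. On exponentials $e^{-\alpha t}$ and $e^{-\beta t}$ it produces the factor $[\tilde\sigma(\beta)-\tilde\sigma(\frac{\alpha+\beta}2)]/(\alpha-\beta)$, which is regular at $\alpha=\beta=-\Sigma'(L/2)$. The term is thus proportional to $e^{W(L/2)}\lesssim e^{-\xi^2/4x}$ and vanishes to all orders in $x$.

The bound on $W$ allows us to apply Laplace's method to the first term. Its expansion is found by expanding (24) in $x$ at fixed $t$ and integrating over $0<t<\infty$. At each order the integrand is $e^{-\eta t}$ times a polynomial.

This is precisely the RG-improved expansion of the subtraction terms in (11), whose intervals $[t_n,t_{n+2}]$ cover the half-line. The soft term and the subtractions cancel. The same argument applies to (6), because $J=R^{-1}(-\partial_t)\tilde J$ has the same form as $\tilde J$. To all orders of RG-improved perturbation theory we are left with

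$$
\boxed{\;\frac{\partial F}{\partial L}=G(\xi,x)\equiv\int_0^1\frac{dz}{z\bar z}\,h(z)\,\phi(z)=\sum_nc_n\,h_n\sum_{k\le n}U_{nk}(Q,m_b)\,\phi_k(m_b).\;} \tag{26}
$$

This is an ordinary collinear factorization formula. It converges because evolution makes $\phi$ vanish like $z^\eta$, up to logarithms. The idea that Sudakov effects suppress endpoint regions is an old one [12]. Here the soft term is not itself suppressed, but its unsuppressed part equals the subtraction terms.

### 6.2 The complete amplitude

Write $G=G_0(\xi)+xG_1(\xi)+\dots$. The coefficients have poles at $\xi=0$, for instance $G_0=2/\xi+\dots$. Integrating (26) gives

$$
\boxed{\;F=\mathcal H(x)+\frac1x\,\mathcal G(\xi,x),\qquad \partial_\xi\,\mathcal G=G .\;} \tag{27}
$$

We choose the primitive $\mathcal G$ whose expansion in powers of $\xi$ and $\ln\xi$ has no constant term. The coefficient $\mathcal H$ is independent of $m_b$. It is not a power series in $x$, because the $L$ integral crosses the region $\rho\sim1$, where (26) does not hold.

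We determine $\mathcal H$ in the region $x^{-1/2}\ll L\ll x^{-1}$, where both expansions are valid. There the Laplace expansion runs in powers of $x/\xi^2=1/\rho$. The tower expansion runs in powers of $\xi$, uniformly at large $\rho$, because the $E_k$ are polynomials in $q$ and $1/\rho$ that are integrated against $e^{-q}$.

For large $r$,

$$
\Phi=\ln\rho+\gamma_E+\mathcal O(1/r),\qquad r\,d=\frac12+\frac1{4r}+\frac3{8r^2}+\dots
$$

The first relation follows from $\Phi=\int_0^1dy\,(1-e^{-q})/y$. We insert $\rho=\xi^2/x$ in (18)–(20) and collect the $\xi$-independent terms. The towers $F_1$ and $F_3$ contain none, and $F_4$ first contributes at order $x\ln x$. From $F_0$ and $F_2$ we obtain

$$
\mathcal H(x)=\Big(\frac1x+P\Big)\Big(\ln\frac1x+\gamma_E\Big)-20+\kappa+9b-\frac{17}{12}b^2+\mathcal O(x\ln x). \tag{28}
$$

Together with the one-loop moments (A.3) and the two-loop kernel [17], this fixes the amplitude at next-to-leading order (NLO).

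At LO the primitive is elementary. We have $d\xi=e^{-b\eta}d\eta$, so that $G_0\,d\xi=\sum_nc_ne^{-\delta_n\eta}d\eta$ with

$$
\delta_n=t_{n+1}+b-3 .
$$

For $n_f=5$ this is $t_{n+1}-\frac18>0$. At large $n$ we may replace $\sum_nc_n$ by $2\int d\delta$. For $\eta\to0$ this gives

$$
\sum_n\frac{c_n}{\delta_n}e^{-\delta_n\eta}\to\chi_0-2\ln\eta-2\gamma_E,\qquad \chi_0=\lim_{M\to\infty}\Big[\sum_{n\le M}\frac{c_n}{\delta_n}-2\ln\delta_M\Big],
$$

which fixes the constant in $\mathcal G$. The complete LO amplitude is

$$
\boxed{\;F=\frac{2\pi}{C_F\alpha_s(Q)}\bigg[\ln\frac{2\pi}{C_F\alpha_s(Q)}-\gamma_E+\chi_0-\sum_n\frac{c_n}{\delta_n}\Big(\frac{\alpha_s(Q)}{\alpha_s(m_b)}\Big)^{\delta_n/b}\bigg]+\mathcal O(\ln\alpha_s).\;} \tag{29}
$$

The structure resembles that of the photon structure function [20]: a pointlike term of order $1/\alpha_s$ is accompanied by a series of twist-two operators. At this order, the endpoint divergence survives only as the logarithm of $\alpha_s$.

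For physical masses $|\rho|$ is of order one, so the exponentially suppressed terms omitted in (26) are not small. Numerical work should be based on (11). Its simplest approximation is

$$
\frac{\partial F}{\partial L}\approx e^{3\eta}\Big[\int_0^Ldt\,e^{W(t)}+\sum_nc_n\,e^{-\eta\,t_{n+1}}-\frac2\eta\Big],
$$

which contains both $F_0+F_1$ and (29).

### 6.3 Comparison with the unsubtracted convolution

Ref. [1] suggested that evolution to $\mu\sim M_h$ might make $\int_0^1dz\,H_2\langle O_2\rangle$ itself converge. This is not the case. At LO, $o(z)=\int_0^LdL'\,\phi(z)$, and $\phi\ge0$ because the one-loop kernel preserves positivity. We may therefore exchange the two integrals and find

$$
\int_0^1\frac{dz}{z\bar z}\,o(z)=\frac1x\int_0^\xi d\xi'\,G_0(\xi')=\frac1x\sum_n\frac{c_n}{\delta_n}\big(1-e^{-\delta_n\eta}\big).
$$

The sum diverges like $\ln\ln n$, because mixing with $O_1$ regenerates a flat distribution at every scale. The suggested mechanism does operate once this mixing is removed. The correct statement is (26)–(28).

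## 7 Conclusions and outlook

Starting from the renormalized SCET factorization theorem, we have resummed all three contributions to the $b$-quark induced $h\to\gamma\gamma$ amplitude. The mass derivative removes the operator mixing, and the conformal-spin representation (11) reduces the collinear evolution to finite triangular systems. For $\alpha_sL^2\sim1$ this extends the known resummation from two towers to four. For $\alpha_sL\sim1$ it gives a factorization formula without soft function, subtractions or cutoffs.

We have not evaluated the NLO spin sum numerically. The fifth tower requires the two-loop constant of the soft function at large $w$, which we have not computed. The mass derivative should also simplify $gg\to h$, but the color-octet collinear operator there has a different kernel and needs a separate analysis.

## A Matching conditions and anomalous dimensions

The one-loop hard, jet and collinear functions follow from the bare results of [1] by minimal subtraction. With $a$ evaluated at the scale shown,

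$$
\begin{aligned}
C(Q)&=1+C_Fa\Big(\frac{\pi^2}6-2\Big),\qquad j(L_p,a)=1+C_Fa\Big(L_p^2-1-\frac{\pi^2}6\Big),\\
h(z,Q)&=1+C_Fa\,\big(\ln^2z+\ln^2\bar z-3\big),\\
\phi(z,m_b)&=1+C_Fa\Big(\ln^2z+\ln^2\bar z-4\ln z\ln\bar z+11-\frac{2\pi^2}3\Big).
\end{aligned}\tag{A.1}
$$

Let $u=\ln(w/m_b^2)$, $l=\ln(1-e^{-|u|})$ and $L_w=\ln(w/\mu^2)$. The soft function of [6] is

$$
s=\theta(u)\Big[1+C_Fa\Big(12-\frac{\pi^2}2-6L_w-L_w^2\Big)\Big]+C_Fa\Big[g_0(u)+g_1(u)\ln\frac{m_b^2}{\mu^2}\Big],
$$

$$
g_0=\theta(u)\Big[2\,{\rm Li}_2(e^{-u})-4l\Big(1+l+\frac32u\Big)\Big]+4\,\theta(-u)\,l^2,\qquad g_1=-4l\,{\rm sgn}\,u .
$$

At $\mu=m_b$, the functions $g_i$ contribute $C_Fa\,(g_0'-g_1)$ to $\sigma$. The required integrals are $\int du\,g_1=0$, $\int du\,ug_1=8\zeta_3$ and $\int du\,g_0=8\zeta_3+\frac{2\pi^2}3$. Dividing by $R^2$ gives

$$
\tilde\sigma_m(\beta)=1+\frac43\zeta_3\beta^3+C_Fa\Big[12-\frac{\pi^2}2-\Big(16\zeta_3+\frac{2\pi^2}3\Big)\beta\Big]+\mathcal O(\beta^5,a\beta^2,a^2). \tag{A.2}
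$$

Equations (A.1) and (A.2) satisfy (7).

The Gegenbauer moments follow by differentiating (9) and

$$
\big((z\bar z)^\alpha\big)_n=4^{-\alpha}\,\frac{\Gamma(1+\alpha)\,\Gamma(\frac{n+3}2)\,\Gamma(\frac n2+1-\alpha)}{\Gamma(1-\alpha)\,\Gamma(\frac n2+1)\,\Gamma(\frac{n+3}2+\alpha)}
$$

at $\alpha=0$. They are

$$
\begin{aligned}
h_n&=1+C_Fa\,(t_{n+1}^2-3),\\
\phi_n(m_b)&=1+C_Fa\Big[t_{n+1}^2-8\sum_{k\ge n+2}\frac{(-1)^k}{k^2}+11-\frac{2\pi^2}3\Big].
\end{aligned}\tag{A.3}
$$

For (17) we need $\omega_p=\sum_n\big[c_nt_{n+1}^p-2\int_{t_n}^{t_{n+2}}dt\,t^p\big]$. Expanding each term about $t_{n+1}$ gives $\omega_0=0$ and

$$
\omega_1=4\sum_{k\ge1}\frac{(-1)^{k+1}}{k^2}=\frac{\pi^2}3,\qquad \omega_2=8\sum_{k\ge1}\frac{(-1)^{k+1}t_k}{k^2}-\frac{10}3\zeta_3=\frac{20}3\zeta_3 .
$$

As a check, (10) gives $\omega_2=\langle\ln^2z+\ln^2\bar z,1\rangle+\frac83\zeta_3=4\zeta_3+\frac83\zeta_3$.

The bracket in (14) equals $-\omega_1\eta+\frac12\omega_2\eta^2+\dots$, with $\eta=\xi+\frac b2\xi^2+\dots$. Since $\int_0^1dz\,\ln z\ln\bar z/z\bar z=2\zeta_3$, the one-loop matching terms add $C_Fa\,(2\omega_2-8\zeta_3)=\frac83\zeta_3x$. This yields (17).

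The anomalous dimensions are [3,5] $\gamma_q=-3C_Fa+\gamma_{q,1}a^2$, $\gamma_m=-6C_Fa+\gamma_{m,1}a^2$ and $\gamma_J=\gamma_{J,1}(\alpha)\,a^2$, with

$$
\begin{aligned}
\frac{\gamma_{q,1}}{C_F}&=\Big(2\pi^2-\frac32-24\zeta_3\Big)C_F+\Big(26\zeta_3-\frac{961}{54}-\frac{11\pi^2}6\Big)C_A+\Big(\frac{130}{27}+\frac{2\pi^2}3\Big)T_Fn_f,\\
\frac{\gamma_{m,1}}{C_F}&=-3C_F-\frac{97}3C_A+\frac{20}3T_Fn_f,\\
\frac{\gamma_{J,1}(\alpha)}{C_F}&=\Big(\frac{808}{27}-\frac{11\pi^2}9-28\zeta_3\Big)C_A-\Big(\frac{224}{27}-\frac{4\pi^2}9\Big)T_Fn_f\\
&\quad-4\int_0^1dy\,\frac{y^\alpha\ln y}{1-y}\Big[\beta_0+2C_F\Big(\ln y-\frac{1+y}y\ln(1-y)-\frac32\Big)\Big].
\end{aligned}
$$

At $\alpha=0$ the integral equals $(3C_F-\beta_0)\frac{\pi^2}6-2C_F\zeta_3$. In (15), $2k_1$ is the sum of the one-loop constants of $C$, $j^2$ and $\tilde\sigma_m$, and

$$
4C_F^2k_2=C_F\beta_0\Big(11-\frac{2\pi^2}3\Big)-\gamma_{q,1}-\frac12\gamma_{m,1}-\frac12\gamma_{J,1}(0).
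$$

## B Integrals for the towers

The function $d$ obeys $2r\,d'=1-(1+2r)\,d$. The moments $M_k=\int_0^1dy\,q^ke^{-q}$ follow from $M_0=d$ and $M_{k+1}=(k-r\partial_r)M_k$:

$$
\begin{aligned}
M_1&=\Big(\frac12+r\Big)d-\frac12,\qquad M_2=\Big(\frac34+r+r^2\Big)d-\frac34-\frac r2,\\
M_3&=\Big(\frac{15}8+\frac94r+\frac32r^2+r^3\Big)d-\frac{15}8-r-\frac{r^2}2 .
\end{aligned}
$$

Even towers require $I_k=\int_0^rdr\,r^kd$, and odd towers require $\bar I_k=L^{-1}\int_0^LdL\,r^kd$. Integrating the differential equation for $d$ gives

$$
\begin{aligned}
I_0&=\frac\Phi2,& I_{k+1}&=\Big(k+\frac12\Big)I_k+\frac{r^{k+1}}{2k+2}-r^{k+1}d,\\
\bar I_1&=\frac{1-d}2,& \bar I_{k+1}&=k\,\bar I_k+\frac{r^k}{4k+2}-\frac{r^kd}2 .
\end{aligned}
$$

Together with $D''=-\frac\xi2(1+d-2rd)$, these relations lead from (16) and (17) to (18)–(20).
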